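\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\brho}{{\boldsymbol{\rho}}}
\newcommand{\tot}[1]{\langle #1\rangle}
\newcommand{\wF}{\widetilde{F}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lcm}{lcm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
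\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\renewenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1:}]}{\qed\end{trivlist}}

\begin{document}
\title[Higher level Bloch-Okounkov $n$-point functions]{Fourier coefficients of higher level Bloch-Okounkov $n$-point functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann and Milas expressed the Fourier coefficients of the Bloch-Okounkov $n$-point function through Rogers' false theta function and asked what happens at higher level. We answer this for every level $\ell$, every $n$, and every Fourier index. The coefficients are finite combinations of rank one partial theta functions and quasimodular forms. We determine exactly the least congruence level of these forms and the least denominator of the theta characteristics. Both are trivial if and only if $\min(\ell,n)\le 2$, and for $\ell\ge3$ both are unbounded in $n$. We also give the full asymptotic expansion of the coefficients as $q\to1$.
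\end{abstract}

\maketitle

\section{Introduction and statement of results}

In their work \cite{BO} on the infinite wedge representation, Bloch and Okounkov studied the \emph{$n$-point function}
\[
F(\bz):=(q;q)_\infty\sum_{\lambda}q^{|\lambda|}\prod_{j=1}^n\sum_{m\ge1}t_j^{\lambda_m-m+\frac12}\qquad(|t_j|>1,\ |qt_1\cdots t_n|<1).
\]
Here $\lambda$ runs through all partitions, $e(z):=e^{2\pi iz}$, $q:=e(\tau)$ with $\tau\in\mathbb H$, and $t_j:=e(z_j)$. Let
\[
\Theta(z):=\left(e\left(\tfrac z2\right)-e\left(-\tfrac z2\right)\right)\prod_{m\ge1}\frac{(1-q^me(z))(1-q^me(-z))}{(1-q^m)^2},
\]
with derivatives taken with respect to $2\pi iz$. We write $[n]:=\{1,\dots,n\}$, $z_S:=\sum_{j\in S}z_j$, $\tot{\bz}:=z_{[n]}$, $\one:=(1,\dots,1)$, and $\Lambda:=\Z\tau+\Z$. After expanding the determinant, Theorems 0.5 and 0.6 of \cite{BO} read as follows.

\begin{theorem}[Bloch-Okounkov]\label{bo}
The function $\wF(\bz):=\Theta(\tot{\bz})F(\bz)$ satisfies
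\begin{gather}
\wF(\bz)=\sum_{k\ge1}\ \sum_{\emptyset\ne S_1\subsetneq\dots\subsetneq S_k=[n]}(-1)^{n-k}\,\Theta^{(|S_1|)}(0)\prod_{j=1}^{k-1}\frac{\Theta^{(|S_{j+1}|-|S_j|)}(z_{S_j})}{\Theta(z_{S_j})},\label{chain}\\
\wF(z_1+\tau,z_2,\dots,z_n)=\sum_{1\in S\subseteq[n]}(-1)^{|S|-1}\wF\left(z_S,(z_j)_{j\notin S}\right).\label{diff}
\end{gather}
\end{theorem}

Bringmann and Milas \cite{BM} attached an $n$-point function $F^{(\ell)}$ of level $\ell\in\N$ to a tensor product of $\ell$ infinite wedge spaces and showed that $F^{(\ell)}=F^\ell$. We study its Fourier coefficients
\[
G_{\br}(q):={\rm Coeff}_{t_1^{r_1+\ell/2}\cdots t_n^{r_n+\ell/2}}\,F(\bz)^\ell\qquad(\br\in\Z^n).
\]
The main theorem of \cite{BM} concerns $\ell=1$. It states that, for distinct $r_j$,
\begin{equation}\label{bm}
\prod_{j<k}\left(1-q^{r_j-r_k}\right)G_{\br}(q)=P(q)\sum_{m\ge0}(-1)^mq^{\frac{m(m+1)}2}+Q(q)
\end{equation}
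with Laurent polynomials $P$ and $Q$. The case $\ell\ge2$ is posed as a problem at the end of that paper. For $n=1$ the function $F^\ell=\Theta^{-\ell}$ is a Jacobi form of negative index, and its coefficients were found by Bringmann, Creutzig, and Rolen \cite{BCR}; see \cite{BRZ} for general Jacobi forms of negative index. For $n\ge2$ the function $F$ is only a quasi-Jacobi form, whose Taylor coefficients at rational points were studied by van Ittersum \cite{vI}. We know of no earlier general description of $G_\br$ for $\ell,n\ge2$.

Fourier coefficients in several variables can lead to false theta functions of higher rank \cite{BKMZ}. We show that here the rank one series
\[
\Psi_{\beta,j}(\tau):=\sum_{m\ge0}(-1)^{\ell m}m^j\,e(m\beta)\,q^{\frac{\ell m(m+1)}2}\qquad(\beta\in\Q\tau+\Q,\ j\in\N_0)
\]
always suffice. Which of them are needed is decided by a combinatorial invariant.

Call a $(0,1)$-matrix \emph{admissible} if its rows can be colored with at most $\ell$ colors so that rows of the same color have disjoint supports. Let $N=N_{\ell,n}$ be the least common denominator of the entries of $A^{-1}$, over all nonsingular admissible $n\times n$ matrices $A$, and let $N_{\ell,0}:=1$. Put
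\begin{equation}\label{LD}
L:=\begin{cases}N^2/\gcd(N,\ell)&\text{if $N$ is odd},\\ 2N^2/\gcd(2N,\ell)&\text{if $N$ is even},\end{cases}
\qquad D=D_{\ell,n}:=\lcm\left(N_{\ell,n-1},\frac{N}{\gcd(N,\ell)}\right).
\end{equation}
An \emph{edge} is a primitive vector $\bv\in\Z^n$ that spans the kernel of an admissible $(n-1)\times n$ matrix. Let $\mathcal V$ be the finite set of edges with $\tot{\bv}=0$, one from each pair $\pm\bv$. Finally, $\cQ_k(M)$ denotes the space of sums of holomorphic quasimodular forms on $\Gamma(M)$ of integral weights at most $k$.

\begin{theorem}\label{main}
Let $\ell,n\in\N$ and $\br\in\Z^n$. Let $\delta$ be the rank of $\{\bv\in\mathcal V:\br\cdot\bv=0\}$, and put $K:=n(\ell-1)+\delta$. Then
\[
\prod_{\substack{\bv\in\mathcal V\\ \br\cdot\bv\ne0}}\left(1-q^{\br\cdot\bv}\right)^{K+1}G_{\br}(q)=\sum_{\beta}\sum_{j=0}^{K}P_{\beta,j}\Psi_{\beta,j}+Q,
\]
where $\beta$ runs through a finite subset of $\frac1D\Lambda$, $P_{\beta,j}\in\cQ_{K-j}(L)[q^{\pm1/L}]$, and $Q\in\cQ_K(L)[q^{\pm1/L}]$.
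\end{theorem}

For $\ell=1$ we have $L=D=1$ and $\mathcal V=\{\bfe_j-\bfe_k:j<k\}$. If the $r_j$ are distinct, then $K=0$, and we recover exactly \eqref{bm}.

Our second result is that $L$ and $D$ are best possible for all $\ell$ and $n$. Let $\cK:=\bigcup_M\C(q^{1/M})$ and $\cQ(M):=\bigcup_k\cQ_k(M)$. For $L',D'\in\N$, let $\cW(L',D')$ be the module over the ring $\cK\cQ(L')$ generated by $1$ and all $\Psi_{\beta,j}$ with $D'\beta\in\Lambda$ and $j\ge0$.

\begin{theorem}\label{sharp}
We have $G_{\br}\in\cW(L',D')$ for all $\br\in\Z^n$ if and only if $L\mid L'$ and $D\mid D'$.
\end{theorem}

In particular, the direct common extension of \cite{BM} and \cite{BCR} is usually false.

\begin{corollary}\label{dich}
All $G_\br$ are $\C(q)[E_2,E_4,E_6]$-linear combinations of $1$ and the series
\[
\sum_{m\ge0}(-1)^{\ell m}m^jq^{\frac{\ell m(m+1)}2+am}\qquad(j\in\N_0,\ a=0,\dots,\ell-1)
\]
if and only if $\min(\ell,n)\le2$. For $\ell\ge3$, every positive integer $k\le n/2$ divides both $L$ and $D$.
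\end{corollary}

For instance, $\ell=n=3$ gives $N=D=2$ and $L=8$. In Theorem \ref{asym} we also extend the asymptotic expansion of \cite{BM} to all levels. Its leading term is the following.

\begin{corollary}\label{lead}
For $\ell\ge2$ and $\br\in\Z^n$ we have, as $y\to0^+$,
\[
G_{\br}\left(e^{-2\pi y}\right)=\left(\frac{\Gamma\left(\frac\ell2\right)y^{1-\ell}}{2^\ell\sqrt\pi\,\Gamma\left(\frac{\ell+1}2\right)}\right)^{n}\left(1+O(y)\right).
\]
\end{corollary}

We prove Theorem \ref{main} in Section 2 by combining two known devices. One is the computation of constant terms of quasi-elliptic functions by differences and residues, due to Goujard and M\"oller \cite{GM} and to Oberdieck and Pixton \cite[Appendix A]{OP}. The other is the summation of residues that produces partial theta functions in \cite{BRZ}. In Section 3 we prove Theorem \ref{sharp}, by recovering individual residues from the Fourier coefficients and then excluding cancellation through positivity. Section 4 treats the asymptotics.

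\section{The Fourier expansion of $F^{(\ell)}$}

Put $\theta(z):=e(z/2)\Theta(z)$ and $E:=\Theta'/\Theta$. Both functions have period $1$, we have $\theta'=(E+\frac12)\theta$, and for $m\in\Z$
\begin{equation}\label{ell}
E(z-m\tau)=E(z)+m,\qquad\theta(z-m\tau)^{-\ell}=(-1)^{\ell m}q^{\frac{\ell m(m+1)}2}e(-\ell mz)\,\theta(z)^{-\ell}.
\end{equation}
The series $G_\br$ is the coefficient of $e(\br\cdot\bz)$ in
\[
\Phi(\bz):=\theta(\tot{\bz})^{-\ell}\wF(\bz)^\ell.
\]
We give $E^{(j)}$ weight $j+1$ and $\theta^{-\ell}$ weight $\ell$. Quasimodular forms keep their usual weight, and powers of $q$ and exponentials have weight $0$. Then $\Theta^{(j)}/\Theta$ is a polynomial of weight $j$ in $E,E',\dots$, and $\Theta^{(j)}(0)\in\cQ_{j-1}(1)$. By \eqref{chain}, the function $\Phi$ has weight $n\ell$.

\subsection{Laurent coefficients: torsion points}

\begin{lemma}\label{laurent}
Let $N\in\N$ be arbitrary, define $L$ by \eqref{LD}, and let $z=\alpha+\frac{w}{2\pi i}$ with $\alpha=a\tau+b\in\frac1N\Lambda$. The coefficients of $w^k$ in
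\[
E^{(j)}(z)\qquad\text{and}\qquad q^{-\frac{\ell a(a-1)}2}\theta(z)^{-\ell}
\]
lie in $\cQ_{k+j+1}(L)$ and $\cQ_{k+\ell}(L)$, respectively. If $a\notin\Z$, then the latter have constant term zero. Moreover $\frac{\ell a(a-1)}2\in\frac1L\Z$.
\end{lemma}

\begin{proof}
The last claim follows directly from \eqref{LD}. The Laurent coefficients of $E(z)+a$ are constants or the classical Eisenstein series on $\Gamma(N)$. Since $\theta'/\theta=E+\frac12$, it remains to treat the leading coefficient of the second function. For $\alpha\in\Lambda$ it is $\pm1$. Otherwise it is a constant multiple of $\mathfrak k_{(a,b)}^{-\ell}$, where $\mathfrak k_{(a,b)}$ is the Klein form. By \cite[Chapter 2, \S1]{KL}, we have $\mathfrak k_{(a,b)}|_{-1}\gamma=\mathfrak k_{(a,b)\gamma}$ for $\gamma\in{\rm SL}_2(\Z)$, and
\[
\mathfrak k_{(a+m_1,b+m_2)}=(-1)^{m_1m_2+m_1+m_2}e^{-\pi i(m_1b-m_2a)}\mathfrak k_{(a,b)}\qquad(m_1,m_2\in\Z).
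\]
The function $\mathfrak k_{(a,b)}^{-1}$ is holomorphic on $\mathbb H$ and has order $\frac12\{a\}(1-\{a\})$ at $\infty$. Hence it is holomorphic at all cusps, and it vanishes at $\infty$ if $a\notin\Z$.

Write $(a,b)=(s_1,s_2)/N$. For $\gamma\in\Gamma(L)$ we have $(a,b)\gamma=(a+m_1,b+m_2)$ with $m_1,m_2\in\frac LN\Z$. So $\gamma$ multiplies $\mathfrak k_{(a,b)}^\ell$ by $(-1)^\varepsilon$, where
\[
\varepsilon=\ell(m_1m_2+m_1+m_2)+\ell(m_1s_2-m_2s_1)/N\in\Z.
\]
If $N$ is even, then $\ell m_1/N$ and $\ell m_2/N$ are even, and so is $\varepsilon$. If $N$ is odd, then modulo $2$ the number $\varepsilon$ is $\ell$ times the change of $s_1s_2+s_1+s_2$ under $\gamma$. This change is even, because $s_1s_2+s_1+s_2$ is even only for $s_1\equiv s_2\equiv0\pmod 2$.
\end{proof}

\subsection{Admissible matrices: vertices and edges}

We identify the rows of a $(0,1)$-matrix with subsets of $[n]$. A \emph{vertex} is a point $\ba$ with $A\ba\in\Lambda^n$ for some nonsingular admissible $A$. Vertices lie in $\frac1N\Lambda^n$.

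\begin{lemma}\label{comb}
Let $p^\nu>1$ be a prime power.
\begin{enumerate}
\item[(i)] We have $N_{\ell,n-1}\mid N_{\ell,n}$. If $\min(\ell,n)\le2$, then $N_{\ell,n}=1$. If $\ell\ge3$, then $k\mid N_{\ell,2k-1}$ for all $k\in\N$.
\item[(ii)] If $\bv$ is an edge and $\tot{\bv}\ne0$, then $\tot{\bv}\mid N_{\ell,n-1}$.
\item[(iii)] If $p^\nu\,\|\,N_{\ell,n}$, then there is a vertex $\ba\in\Q^n$ with $\tot{\ba}\equiv p^{-\nu}\pmod\Z$.
\item[(iv)] If $p^\nu\,\|\,N_{\ell,n-1}$, then there are an edge $\bv$ with matrix $A$ and an index $k$ such that $p^\nu\mid\tot{\bv}>0$, $p\nmid v_k$, and for some color no row of $A$ of that color contains $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For the divisibility, replace $A$ by $A\oplus(1)$. For $n\le2$ all determinants are $0$ or $\pm1$. For $\ell\le2$ an admissible matrix is a submatrix of the incidence matrix of a bipartite multigraph, so it is totally unimodular. For $n=2k-1$, take the rows $\{j,j+1\}$ with two alternating colors and the row $\{1,3,\dots,n\}$ with a third color. This matrix is nonsingular, and $\frac1k(1,-1,\dots,1)$ is a column of its inverse.

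The other parts use the involution $\ba^*:=(a_1,\dots,a_{n-1},-\tot{\ba})$, for which $\tot{\ba^*}=-a_n$. Given a colored admissible matrix $A$, replace each row containing $n$ by $\{n\}\cup U$, where $U$ is the set of indices not covered by the color of that row. The resulting matrix $A^*$ is admissible. The new row takes on $\ba^*$ the value $a_U-\tot{\ba}$, which is minus the sum of the values on $\ba$ of the old rows of that color. Hence $A^*\ba^*=TA\ba$ for all $\ba$, with a fixed unimodular $T$.

(ii) Write $A^*=(A'\,|\,\bc)$. Its kernel is spanned by $\bv^*$, whose last entry is $-\tot{\bv}\ne0$. So $A'$ is nonsingular and $(v_1,\dots,v_{n-1})=\tot{\bv}A'^{-1}\bc$. Thus $N_{\ell,n-1}\bv/\tot{\bv}$ is integral, and the claim follows because $\bv$ is primitive.

(iii) After permuting coordinates, some multiple $\ba$ of a column of some $A^{-1}$ has $a_n\equiv-p^{-\nu}$. Then $\ba^*$ is the required vertex.

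(iv) Choose a nonsingular admissible $A'$ of size $n-1$, a row $B$, and an index $k$ such that the denominator of $(A'^{-1}\bfe_B)_k$ is divisible by $p^\nu$. Fix a color different from that of $B$. Let $\bc_0$ be the unit vector of the row of this color that contains $k$, or $\bc_0=0$ if there is no such row. For $\bc=\bc_0$ or $\bc=\bc_0+\bfe_B$, the denominator of $(A'^{-1}\bc)_k$ is divisible by $p^\nu$. The matrix $A:=(A'\,|\,\bc)^*$ is admissible, and the chosen color does not cover $k$ in it. Its edge, normalized by $\tot{\bv}>0$, satisfies $v_k/\tot{\bv}=(A'^{-1}\bc)_k$. So $p^\nu\mid\tot{\bv}$, and $p\nmid v_k$ by (ii).
\end{proof}

By part (i), Corollary \ref{dich} follows from Theorems \ref{main} and \ref{sharp}. Note here that shifting the summation index in $\Psi_{\beta,j}$ changes $\beta$ by $\ell\tau$.

\subsection{General formula: arbitrary powers}

Let $\mathcal S$ be a union of $\ell$ maximal chains of nonempty subsets of $[n]$. A \emph{flat} is a nonempty affine subspace $Y\subseteq\C^n$ on which some of the $z_S$, $S\in\mathcal S$, are prescribed to take given values in $\Lambda$. Let $\Gamma_Y$ be the lattice of integral vectors parallel to $Y$. The successive differences of the members of a chain are disjoint and have the same integral span. Hence flats of dimension $0$ are vertices, and flats of dimension $1$ are parallel to edges. Each flat contains flats of all smaller dimensions.

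Let $\cR_k(Y)$ be the space of functions on $Y$ of total weight at most $k$ of the form
\[
f(\bz)=\theta(\tot{\bz})^{-\ell}\,e(-\br\cdot\bz)\,g(\bz).
\]
Here $g$ is a polynomial over $\cQ(L)[q^{\pm1/L}]$ in those $E^{(j)}(z_S)$, $S\in\mathcal S$, for which $z_S$ is not constant on $Y$. The theta factor is omitted if $\tot{\bz}$ is constant on $Y$. A \emph{period} of $f$ is its mean value over a torus $\ba+\tau\by+(\Gamma_Y\otimes\R)/\Gamma_Y$, where $\ba\in Y$ is a vertex and $\by\in\Gamma_Y\otimes\R$ is \emph{generic}, that is, on no rational affine hyperplane.

\begin{lemma}\label{wall}
Let $f\in\cR_k(Y)$ and $\bv\in\Gamma_Y$. The difference of the periods of $f$ at $\by$ and at $\by+\bv$ is a finite sum of periods of elements of $\cR_{k-1}(Y')$, where $Y'\subset Y$ are flats of codimension one with $\bv\notin\Gamma_{Y'}$.
\end{lemma}

\begin{proof}
Move $\by$ along the segment to $\by+\bv$. The period changes only when the torus meets a pole. This happens on finitely many rational walls transversal to $\bv$, which are crossed one at a time and at generic points. Given such a wall, choose coordinates $u_1,\dots,u_s$ on $Y$, dual to a basis of $\Gamma_Y$, in which the poles on the wall are flats $Y'=\{u_1=c\}$. There are finitely many $c$ modulo $1$. By the residue theorem in $u_1$, the jump is, up to sign, the sum of periods of the coefficients of $w^{-1}$ in $f$, where $w=2\pi i(u_1-c)$.

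In a factor of $f$ of weight $j$, the coefficient of $w^m$ has weight at most $j+m$. This follows from Taylor's formula if the argument of the factor is not constant on $Y'$. Otherwise the argument lies in $\frac1N\Lambda$, as $Y'$ contains a vertex, and Lemma \ref{laurent} applies. So the coefficient of $w^{-1}$ lies in $\cR_{k-1}(Y')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{chain}, $G_\br$ is a sum of periods of elements of $\cR_{n\ell}(\C^n)$ for various $\mathcal S$. We reduce a period of $f\in\cR_k(Y)$ with $\dim Y\ge1$ in one of two ways. For $\bv\in\Gamma_Y$, let $U$ be the substitution $E(z_S)\mapsto E(z_S)-v_S$ in the formal polynomial $g$. It describes the shift $\bz\mapsto\bz+\tau\bv$, and $U-1$ lowers the weight.

Suppose first that $\Gamma_Y$ contains a nonzero vector with coordinate sum $0$. Since $[n]\in\mathcal S$, it then contains some $\bv\in\mathcal V$. We write $f(\bz)=h(\bz)-h(\bz+\tau\bv)$, which amounts to solving $(1-xU)g^*=g$ with $x:=q^{-\br\cdot\bv}$. If $\br\cdot\bv\neq0$, we take
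\[
g^*=\sum_{m\ge0}\frac{x^m(U-1)^mg}{(1-x)^{m+1}},\qquad\text{so that}\qquad h=\sum_{m\ge0}\frac{h_m}{(1-x)^{m+1}},\quad h_m\in\cR_{k-m}(Y).
\]
If $\br\cdot\bv=0$, we use that some $v_S$ is nonzero. After a linear change of the variables $E(z_S)$, the map $U$ is a nontrivial translation in a single variable of weight one. So there is a solution $h\in\cR_{k+1}(Y)$. In both cases Lemma \ref{wall} reduces us to flats of dimension $\dim Y-1$ that are not parallel to $\bv$.

Otherwise $\Gamma_Y=\Z\bv$ for an edge $\bv$ with $d:=\tot{\bv}>0$. With $m=d\mu$, $\mu\in\Z$, formula \eqref{ell} gives
\begin{equation}\label{line}
f(\bz-\mu\tau\bv)=(-1)^{\ell m}q^{\frac{\ell m(m+1)}2+\mu\,\br\cdot\bv}e(-\ell m\tot{\bz})\,\theta(\tot{\bz})^{-\ell}e(-\br\cdot\bz)\,(U^{-\mu}g)(\bz).
\end{equation}
This tends to zero uniformly on the contour as $\mu\to\infty$. So the period is, up to a constant factor, the sum of the residues at the points $\ba-\mu\tau\bv$, where $\mu\ge0$ and $\ba$ runs through finitely many vertices. By \eqref{line} and Lemma \ref{laurent}, the contribution of $\ba$ is
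\[
\sum_{j\ge0}P_j\sum_{\substack{m\ge0\\ d\mid m}}(-1)^{\ell m}m^je(m\beta)q^{\frac{\ell m(m+1)}2},\qquad\beta=\frac{\br\cdot\bv}{d}\tau-\ell\tot{\ba}.
\]
Here $P_j\in\cQ_{k-1-j}(L)[q^{\pm1/L}]$, because each power of $m$ comes with a factor $U-1$ or with a power of the local variable. The condition $d\mid m$ is removed by averaging over $\beta+\frac1d\Z$ modulo $\Z$. All these characteristics lie in $\frac1D\Lambda$, by Lemma \ref{comb}(ii) and since $N\tot{\ba}\in\Lambda$.

Along any sequence of reductions we take $n$ residues, and the vectors $\bv\in\mathcal V$ that are used are linearly independent. So each of them is used at most once, and at most $\delta$ of them satisfy $\br\cdot\bv=0$. The final weight is therefore at most $n\ell-n+\delta=K$. It is at most $K-m$ if we have passed through a term $h_m$, so only $m\le K$ contributes. This gives the stated denominator.
\end{proof}

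\begin{example} ($\ell=2$) For $n=1$ the second reduction gives $G_r=\sum_{m\ge1}(2m+r+1)q^{m(m+r+1)}$. For $n=2$ we have $\wF=E(z_1)+E(z_2)$, and the first reduction with $\bv=(1,-1)$ gives
\[
(q^{r_2}-q^{r_1})\,G_{(r_1,r_2)}=(r_1+1)q^{r_1}G_{r_2}-(r_2+1)q^{r_2}G_{r_1}.
\]
\end{example}

\begin{remark}
No index $\br$ has to be excluded. In Section 2.3 of the arXiv version of \cite{BM}, coefficients with two opposite exponents are said to vanish, but for $\ell=1$ the partition $(1,1)$ gives $G_{(0,-1)}=q^2+\cdots$. We do not claim that the bound $K$ is optimal.
\end{remark}

\section{Minimality of $L$ and $D$}

The ``if'' part of Theorem \ref{sharp} is contained in Theorem \ref{main}. In this section we fix $\cW:=\cW(L',D')$, assume that it contains all $G_\br$, and prove the converse. By Lemma \ref{comb}(i) we may assume $\ell,n\ge3$. We write $\cQ:=\bigcup_M\cQ(M)$.

\subsection{Partial theta functions: linear independence}

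For $x_0,b\in\Q/\Z$, let $\cX_{x_0,b}$ be the space of functions $\chi:\Q\to\C$ supported on $x_0+\Z$ for which $\chi(x_0+m)$ is $(-1)^{\ell m}e(bm)$ times a polynomial in $m$. The direct sum $\cX$ of these spaces consists of all quasi-polynomials on the lattices $\frac1M\Z$, extended by zero. The reflection $x\mapsto-x$ maps $\cX_{x_0,b}$ to $\cX_{-x_0,-b}$. Put
\[
T(\chi):=\sum_{x>0}\chi(x)q^{\frac{\ell x^2}2}.
\]
Let $\cX(D')$ be the sum of the $\cX_{x_0,b}$ with $D'\ell(x_0-\frac12)\in\Z$ and $D'b\in\Z$. Completing the square in $\Psi_{\beta,j}$ shows that $\cW$ is generated over $\cK\cQ(L')$ by $1$ and $T(\cX(D'))$.

The proof of the next lemma uses the familiar obstruction to modularity of false theta functions (compare \cite{BN}).

\begin{lemma}\label{indep}
{\rm(i)} The rings $\cK$ and $\cQ$ are linearly disjoint over $\C$.

{\rm(ii)} If $\chi\in\cK\cQ\otimes\cX$ and $T(\chi)\in\cK\cQ$, then $\chi$ is even and $T(\chi)=-\frac12\chi(0)$.

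In particular, $\cW\cap\cQ=\cQ(L')$.
\end{lemma}

\begin{proof}
Put $\tau=i/(\ell y)$ with ${\rm Re}\,y>0$. Let $\mathcal E$ be the $\C$-algebra generated by $y$ and the $e^{c/y}$, $c\in\R$. Let $\mathcal P$ be the ring of holomorphic functions on ${\rm Re}\,y>0$ with a period in $i\N$. Powers of $q$ lie in $\mathcal E$, and $\cQ\subset\mathcal P[y]$ by modularity.

We use the following separation principle. Let $\phi_\mu\in\mathcal P$ be linearly independent. Let $h_\mu$ be holomorphic on $\C\setminus[0,\infty)$ and of polynomial growth in the half-plane ${\rm Im}\,y>{\rm Re}\,y+1$. If $\sum_\mu\phi_\mu h_\mu=0$ on the first quadrant, then all $h_\mu$ vanish. Indeed, for $y_0$ in that quadrant, $\sum_\mu\phi_\mu(y_0)h_\mu(y)$ vanishes on a progression $y_0+iM\N$. This violates Blaschke's condition in the half-plane, so the sum vanishes for all $y$. Now vary $y_0$. Part (i) follows, because the $e^{c/y}$ are linearly independent over $\C[y]$.

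For even $\chi\in\cX$, Poisson summation gives $T(\chi)+\frac12\chi(0)\in\sqrt y\,\mathcal P[y]$. For odd $\chi\in\cX$, the series $R(u):=\sum_{x>0}\chi(x)e(xu)$ continues to an even periodic meromorphic function. Its poles are rational, and it tends to $0$ as ${\rm Im}\,u\to\pm\infty$. We have $T(\chi)=\sqrt y\int_{\R+i}R(u)e^{-\pi yu^2}du$. Define
\[
J(y):=\int_\R R\left(\frac u{\sqrt y}\right)e^{-\pi u^2}du,\qquad Z(y):=-2\pi i\sum_{c>0}\Res_{u=c}R(u)e^{-\pi yu^2}\in\mathcal P[y].
\]
The path in $J$ is indented at $0$, where the residue vanishes. The function $J$ satisfies the conditions imposed on $h_\mu$. Rotating the contour gives $T(\chi)=J+\sqrt yZ$ on the first quadrant and $T(\chi)=J-\sqrt yZ$ on the fourth, with the principal square root.

Now let $\chi$ be as in (ii). Write its odd part as $\sum_jf_j\chi_j$ with linearly independent odd $\chi_j\in\cX$, and put $A:=-T(\chi)-\frac12\chi(0)$. After clearing denominators, we have on the first quadrant
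\[
\sum_jf_jJ_j+A+\sqrt yB=0\qquad\text{with }f_j,A,B\in\mathcal{EP}.
\]
Expand $f_j,A,B$ in linearly independent $\phi_\mu\in\mathcal P$, with coefficients $f_{j\mu},A_\mu,B_\mu\in\mathcal E$. By separation, $\sum_jf_{j\mu}J_j+A_\mu+\sqrt yB_\mu=0$ for $0<\arg y<2\pi$. Comparing the two sides of the positive axis gives $\sum_jf_{j\mu}Z_j=B_\mu$ for $y>0$.

Elements of $\mathcal E$ are meromorphic at $\infty$. Letting $y\to+\infty$, we find first that $B_\mu=0$, and then, for each $c>0$ in turn, that
\[
\Res_{u=c}\ e^{-\pi yu^2}\sum_jf_{j\mu}(y)R_j(u)=0.
\]
Fix $y>0$. If $\sum_jf_{j\mu}(y)R_j$ had a pole of order $k$, then $e^{\pi yc^2}$ times this residue would be a nonzero polynomial of degree $k-1$ in $c$, as $c$ runs through the translates of the pole by periods. So the sum is entire, and hence zero. Thus all $f_{j\mu}$ vanish, and then so do all $A_\mu$.
\end{proof}

\subsection{Residues: recovery from Fourier coefficients}

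We consider functions of $u_1,\dots,u_s$ of the form $g$ or $\theta(\xi_0)^{-\ell}g$, where $g$ is a polynomial over $\cK\cQ$ in functions $E^{(j)}(\xi)$. Here $\xi_0$ and the $\xi$ are nonconstant affine forms with integral linear part and constant term in $\Q\Lambda$. By Lemma \ref{laurent}, this class is closed under taking Laurent coefficients along $u_1=0$.

For such an $f$ and generic $\by\in\R^s$, let $f^{\by}$ be the Fourier series of $f$ on $\tau\by+\R^s$, with its coefficients reduced modulo $\cW$. We view it as a formal bilateral series in $x_j:=e(u_j)$. Such series form a module over $\mathcal O:=\cK[x_1^{\pm1},\dots,x_s^{\pm1}]$. We call $f$ \emph{negligible} if $f^\by$ is killed by a nonzero element of $\mathcal O$.

The poles met between two tori lie on finitely many hypersurfaces $\mathbf x^{\mathbf m}=\gamma$, with $\mathbf m\in\Z^s$ primitive and $\gamma\in\cK^\times$. A product of powers of these $\mathbf x^{\mathbf m}-\gamma$ removes the poles, so it kills the difference of the two series. Hence negligibility does not depend on $\by$. It is therefore preserved by ${\rm GL}_s(\Z)$ and by translations in $(\Q\Lambda)^s$. By assumption, $\Phi$ is negligible.

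\begin{lemma}\label{negl}
Let $f$ be negligible. Then the coefficient $f_k$ of $(2\pi iu_1)^{-k}$ in $f$ is negligible for every $k\ge1$. If $s\le1$, then all Fourier coefficients of $f$ lie in $\cW$.
\end{lemma}

\begin{proof}
The case $s=0$ is clear, so let $s\ge1$. By \eqref{ell} we have $(\sigma-1)^Mf=0$ for some $M$, where $\sigma$ is the shift $u_1\mapsto u_1+\tau$ followed by multiplication with a suitable unit of $\mathcal O$. On series, $\sigma$ acts through $x_1\mapsto qx_1$, and $\sigma(f^{\by+\bfe_1})=(\sigma f)^\by$.

Invert all nonzero polynomials in $x_2,\dots,x_s$. The $f^\by$ become torsion elements of a module over the principal ideal domain $\cK(x_2,\dots,x_s)[x_1^{\pm1}]$, so each is a finite sum of primary components. Choose $-1<y_1<0$, and let $X(j,m)$ be the component of $f^{\by+j\bfe_1}$ at the prime $x_1-q^m$. The hypersurface $x_1=q^m$ is crossed only when $j$ passes from $m$ to $m+1$. So $X(j,m)$ takes one value $X^-(m)$ for $j\le m$ and one value $X^+(m)$ for $j>m$. Taking components in $(\sigma-1)^Mf=0$, we get
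\[
\sum_{j=0}^M(-1)^j\binom Mj\sigma^jX^{\pm}(m+j)=0\qquad(m\in\Z).
\]
Since $f^\by$ has finitely many components, $X^-(m)=0$ for $m\gg0$ and $X^+(m)=0$ for $m\ll0$. As $\sigma$ is invertible, the recurrence forces both sequences to vanish.

By the residue theorem,
\[
X^-(0)-X^+(0)=\sum_{m\in\Z}x_1^m\sum_{k\ge1}\frac{(-m)^{k-1}}{(k-1)!}f_k^{(y_2,\dots,y_s)}.
\]
Hence some nonzero polynomial in $x_2,\dots,x_s$ kills the inner sum for every $m$, and so it kills each term. This proves the first claim. For $s=1$, the same recurrence argument applies to the $\sigma$-orbit of any prime of $\cK[x_1^{\pm1}]$, since all these orbits are infinite. So every component of $f^\by$ vanishes.
\end{proof}

\subsection{Leading terms: no cancellation}

For a set partition $\rho$ of $[n]$, write $\bz_\rho:=(z_B)_{B\in\rho}$. Let $\Delta_j\rho$ be the formal sum of the partitions obtained by merging the block containing $j$ with one other block. By \eqref{diff}, the shift $z_j\mapsto z_j+\tau$ acts on the functions $\wF(\bz_\rho)$ as $\exp(-\Delta_j)$. The operator $\exp(m\Delta_1)\cdots\exp(m\Delta_n)$ has nonnegative coefficients, and it reaches every $\rho$ from the partition into singletons. Therefore
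\[
\wF(\bz-m\tau\one)=\sum_\rho c_\rho\,m^{n-|\rho|}\wF(\bz_\rho)\qquad(m\in\Z)
\]
with rational numbers $c_\rho>0$. Let $H(\bz)$ be the coefficient of $m^{\ell n-\ell-n}$ in the $\ell$th power of this polynomial. The function $\theta(\tot{\bz})^{-\ell}\wF(\bz-m\tau\one)^\ell$ is a unit multiple of a translate of $\Phi$, so it is negligible for every $m$. Hence
\[
\Phi^*(\bz):=\theta(\tot{\bz})^{-\ell}H(\bz)\quad\text{is negligible.}
\]

A \emph{system} is an $\ell$-tuple $(\rho_1,\dots,\rho_\ell)$ of set partitions of $[n]$, each with one marked block, having $n$ unmarked blocks in total. Its unmarked blocks are the rows of an admissible matrix. For $\ba\in(\Q\Lambda)^n$, the expansion of $H(\ba+\frac{\bw}{2\pi i})$ into homogeneous rational functions of $\bw$ has no terms of degree less than $-n$, and its term of degree $-n$ is
\begin{equation}\label{psi}
\psi_\ba(\bw)=\sum c_{\rho_1}\cdots c_{\rho_\ell}\prod_{B\text{ unmarked}}\frac1{w_B}.
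\end{equation}
The sum runs over the systems with $a_B\in\Lambda$ for all unmarked $B$. Indeed, each factor in \eqref{chain} has at most a simple pole. So in $k$ variables the degree is at least $1-k$, and it is attained only by maximal chains with $a_{S_1},\dots,a_{S_{k-1}}\in\Lambda$. Now use that the sum of $\prod_{j<k}(w_1+\dots+w_j)^{-1}$ over the permutations of $w_1,\dots,w_{k-1}$ is $(w_1\cdots w_{k-1})^{-1}$.

We detect $\psi_\ba$ by iterated residues (compare \cite{BV}). Given a basis $\omega_1,\dots,\omega_s$ of a lattice of linear forms, let $\Res^j$ denote taking the coefficient of $\omega_1^{-1}$, then that of $\omega_2^{-1}$, and so on up to $\omega_j^{-1}$. Induction on $j$ shows the following.
\begin{enumerate}
\item[($*$)] If $\phi$ is a holomorphic germ divided by a product of linear forms and $\Res^j\phi\ne0$, then the span of $\omega_1,\dots,\omega_j$ is spanned by some of these forms.
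\end{enumerate}

\begin{lemma}\label{pos}
Let $\phi$ be a linear combination, with positive coefficients, of fractions $1/(\lambda_1\cdots\lambda_s)$, where all the $\lambda_j$ belong to a lattice of rank $s$ and lie in one open half-space. Suppose that the forms in some fraction are linearly independent. Then $\Res^s\phi\ne0$ for some basis of the lattice. The basis can be chosen so that a given nonzero form $\omega$ is not in the span of $\omega_1,\dots,\omega_{s-1}$.
\end{lemma}

\begin{proof}
By ($*$) we may discard the fractions with dependent forms. The remaining forms generate a pointed cone of dimension $s$. Let $\omega_1$ be the primitive vector on an extreme ray, chosen not proportional to $\omega$ if $s\ge2$. Then $\Res^1\phi$ is a nonempty positive combination of fractions with independent forms in the quotient by $\omega_1$. These forms again lie in an open half-space, because the ray is extreme. The claim follows by induction.
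\end{proof}

\begin{proof}[Proof that $L\mid L'$]
Let $d=p^\nu\,\|\,N$ with $d>1$, and take $\ba$ from Lemma \ref{comb}(iii), with matrix $A$. As $\tot{\ba}\notin\Z$, each color leaves a nonempty set of indices uncovered. Marking these sets turns $A$ into a system that occurs in $\psi_\ba=\psi_{\tau\ba}$. By Lemma \ref{pos}, we have $\Res^n\psi_{\tau\ba}\ne0$ for some basis of the integral forms. The corresponding iterated residue of $\Phi^*$ at $\tau\ba$ is $\theta(\tot{\ba}\tau)^{-\ell}\Res^n\psi_{\tau\ba}$, and it lies in $\cW$ by Lemma \ref{negl}. By \eqref{ell} and Lemmas \ref{laurent} and \ref{indep},
\[
q^{\frac{\ell(d-1)}{2d^2}}\theta\left(\frac\tau d\right)^{-\ell}=\pm q^{\frac{\ell(d-1)}{2d^2}}\left(1+cq^{\frac1d}+\cdots\right)\qquad(c>0)
\]
lies in $\cW\cap\cQ=\cQ(L')$. Hence $d\mid L'$ and $2d^2\mid\ell(d-1)L'$. So the $p$-part of $L$ divides $L'$.
\end{proof}

\subsection{Theta characteristics: restriction to edges}

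Let $\ba\in\Q^n$, let $\bv\in\Z^n$ be primitive with $d:=\tot{\bv}>0$, and put $\alpha:=\tot{\ba}$. Choose a basis of the integral forms with $\omega_1(\bv)=\dots=\omega_{n-1}(\bv)=0$ and $\omega_n(\bv)=1$. Applying $\Res^{n-1}$ to $\Phi^*$ along the line $\ba+u\bv$, we get a negligible function
\[
f(u)=\theta(\alpha+du)^{-\ell}g(u),
\]
where $g$ is a polynomial over $\cQ$ in the $E^{(j)}(a_S+v_Su)$ with $v_S\neq0$. Let $f^0$ be the limit of $f$ as $q\to0$. It is a rational function of $e(u)$ with poles at rational $u$.

\begin{lemma}\label{edge}
Let $k\in\Z$ with $\ell d\nmid2k$. Then $\sum_{c}\Res_{u=c}f^0(u)e(-ku)=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $d\nmid D'k$, and $c$ runs through $\Q/\Z$;
\item[(ii)] $\ell\alpha\notin\frac1{D'}\Z+\frac1d\Z$, and $c$ runs through $\frac1{\ell d^2}\Z/\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x_0:=\frac12+\frac k{\ell d}$, and for $m\in\Q$ define
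\[
\chi(x_0+m):=q^{-\frac{\ell m(m+1)}2-\frac{km}d}\sum_{c\in\Q/\Z}\Res_{u=c-\frac{m\tau}d}f(u)e(-ku).
\]
By Lemma \ref{laurent} and \eqref{ell}, we have $\chi\in\cQ\otimes\cX$. Summing residues as after \eqref{line}, we see that the $k$th Fourier coefficient of $f$ is $-2\pi iq^{-\ell x_0^2/2}T(\chi)$ modulo $\cK\cQ$. This coefficient lies in $\cW$ by Lemma \ref{negl}. By Lemma \ref{indep}(ii), the projection of $\chi$ to the sum of those $\cX_{x,b}$ that are not in $\cX(D')$ is even.

Let $\chi^0\in\cX$ be obtained from $\chi$ by taking constant terms of $q$-expansions. By Lemma \ref{laurent} it is supported on $x_0+\Z$, and hence so is its projection. This projection is even and $2x_0\notin\Z$, so it vanishes. Thus $\chi^0\in\cX(D')$.

In case (i) this forces $\chi^0=0$, and we evaluate at $x_0$. In case (ii) we use that, by \eqref{ell},
\[
\chi^0(x_0+d\mu)=(-1)^{\ell d\mu}\sum_{c\in\Q/\Z}e\left(-\ell d\mu(\alpha+dc)\right)Q_c(\mu)\qquad(\mu\in\Z),
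\]
where the $Q_c$ are polynomials with $Q_c(0)=\Res_{u=c}f^0(u)e(-ku)$. The hypothesis says that the character $\mu\mapsto e(-\ell d\alpha\mu)$ cannot occur here for an element of $\cX(D')$. So the sum of the $Q_c$ with $\ell d^2c\in\Z$ vanishes.
\end{proof}

\begin{proof}[Proof that $D\mid D'$]
Suppose that a prime power $p^\nu$ divides $D$ but not $D'$. By \eqref{chain}, the coefficient of $(2\pi iz_n)^{-\ell}$ in $\Phi$ is the function $\Phi$ in $n-1$ variables, which is thus also negligible. Only the negligibility of $\Phi$ has been used above. We may therefore assume that $n$ is minimal with $p^\nu\mid D_{\ell,n}$.

\smallskip
\emph{Case 1: $p^\nu\mid N_{\ell,n-1}$.} Then $p\mid\ell$, since otherwise $p^\nu\mid D_{\ell,n-1}$. Take $\ba=0$ and $\bv$ from Lemma \ref{comb}(iv), so that $p^\nu\mid d$.

Say that a system has \emph{type} $j$ if $n-1$ of its unmarked blocks are linearly independent and satisfy $v_B=0$, and the remaining one has $v_B=j$. Call $j$ \emph{active} if $p\nmid j$ and there is a system of type $j$. The entry $v_k$ from Lemma \ref{comb}(iv) is active: add the row $\{k\}$ to $A$ and mark the uncovered sets, which are nonempty because their $\bv$-sums are $d$ or $d-v_k$. If $j$ is active, then so is $d-j$, as one sees by exchanging the block with $v_B=j$ and the marked block of the same partition. From now on let $j$ be the largest active number. Then $j>0$, and all active numbers lie in $[d-j,j]$. So $j$ is the only active multiple of $j$.

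Let $\phi$ be the sum of the terms in \eqref{psi} over the systems of type $j$, with the factor belonging to $v_B=j$ omitted. By Lemma \ref{pos} we can choose $\omega_1,\dots,\omega_{n-1}$ so that $\Res^{n-1}\phi\ne0$.

Since $p^2\mid\ell d$, Lemma \ref{edge}(i) applies to all integers $k$ prime to $p$. Replacing $f^0$ by $f^0(u)-f^0(u+\frac1p)$ multiplies the sum of residues by $1-e(k/p)$, so the new sum vanishes for all $k\in\Z$. Hence $f^0(u)-f^0(u+\frac1p)$ has no poles.

On the other hand, this difference comes from $\theta(\tot{\bz})^{-\ell}\left(H(\bz)-H(\bz+\bv/p)\right)$. At $\bz=\bv/j$ the second factor begins with $\psi_{\bv/j}-\psi_{\bv/j+\bv/p}$. Here the systems with $p\mid v_B$ for all unmarked $B$ cancel. Any other system can occur only in $\psi_{\bv/j}$. By ($*$), it contributes to $\Res^{n-1}$ only if its type is an active multiple of $j$, that is, $j$ itself. So the leading Laurent coefficient of $f^0(u)-f^0(u+\frac1p)$ at $u=1/j$ is a nonzero multiple of $\Res^{n-1}\phi$. This gives a pole, of order $\ell+1$ if $j\mid d$ and of order $1$ otherwise, which is a contradiction.

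\smallskip
\emph{Case 2: $p^\nu\nmid N_{\ell,n-1}$.} Let $M$ be the $p$-part of $N$, and take a vertex $\ba$ with $\alpha\equiv1/M$ from Lemma \ref{comb}(iii). The order of $\ell\alpha$ in $\Q/\Z$ is divisible by $p^\nu$. Apply Lemma \ref{pos} to $\psi_\ba$ with $\omega=\tot{\bw}$. By ($*$), the common kernel of $\omega_1,\dots,\omega_{n-1}$ is spanned by an edge $\bv$, and we may normalize so that $d>0$ and $\omega_n(\bv)=1$. By Lemma \ref{comb}(ii) we have $p^\nu\nmid d$, so Lemma \ref{edge}(ii) applies. As in Case 1, it shows that $f^0(u)-f^0(u+\frac2{\ell d})$ has no poles in $\frac1{\ell d^2}\Z$.

Put $\ba_j:=\ba+\frac{2j}{\ell d}\bv$ and $\alpha_j:=\tot{\ba_j}=\alpha+\frac{2j}\ell\notin\Z$. Comparing the residues of $f^0$ at $u=\frac{2j}{\ell d}$, we find that
\[
(e(\alpha_j)-1)^{-\ell}\Res^n\psi_{\ba_j}
\]
does not depend on $j\in\Z$. It is nonzero for $j=0$, so each $\ba_j$ is a vertex by ($*$). The numbers $\Res^n\psi_{\ba_j}$ are rational. Hence
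\[
\gamma_j:=\frac{1-\cos2\pi\alpha_j}{1-\cos2\pi\alpha}
\]
has a rational $\ell$th power. All conjugates of $\gamma_j$ are positive, so $\gamma_j\in\Q$. Since $\ell\ge3$, we have $\sum_{j=0}^{\ell-1}\gamma_j=\ell/(1-\cos2\pi\alpha)$. Thus every $\cos2\pi\alpha_j$ is rational, and every $\alpha_j$ has order $2$, $3$, $4$, or $6$.

In particular $M\in\{2,3,4\}$. As $M\nmid\ell$, the order $\ell/\gcd(2,\ell)>1$ of $2/\ell$ is prime to $M$. So $\alpha_1$ has order $6$, and $(M,\ell)$ is $(2,3)$ or $(3,4)$. In both cases $p^\nu=\ell-1$. The $\ell\times\ell$ matrix with zeros on the diagonal and ones elsewhere shows that $\ell-1\mid D_{\ell,\ell}$, so $n\le\ell\le4$ by minimality. But a $(0,1)$-matrix of size at most $4$ has determinant at most $3$ in absolute value. Hence the coordinate sum of the vertex $\ba_1$ cannot have order $6$. This contradiction completes the proof of Theorem \ref{sharp}.
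\end{proof}

\section{Asymptotics}

We return to arbitrary $\ell$ and $n$. Let $\kappa(\xi):=1/(1+e^\xi)$ and $\kappa_j:=(-\frac d{d\xi})^{j-1}\kappa$. For an $\ell$-tuple $\brho=(\rho_1,\dots,\rho_\ell)$ of set partitions of $[n]$, we let $B$ run through the blocks of all the $\rho_j$, with multiplicity. Let $\mathcal L_\brho\subseteq\Z^n$ be the lattice spanned by the indicator vectors $\one_B$, and let $d_\brho$ be the rank of the lattice of integral relations among them. For $\mathbf x\in\mathcal L_\brho\otimes\R$, put
\[
I_\brho(\mathbf x):=\int_{\sum_B\xi_B\one_B=\mathbf x}\ \prod_B\kappa_{|B|}(\xi_B)\,d\xi,
\]
where the measure gives the lattice of relations covolume one. We have $\kappa_j(\xi)\ll\min(1,e^{-{\rm Re}\,\xi})$ for $|{\rm Im}\,\xi|\le2$, and $\sum_B|B|\xi_B$ is constant on the domain of integration. So the integrand decays exponentially, and $I_\brho$ extends holomorphically to a neighborhood of $0$. We write $\partial_\br$ and $\partial_\one$ for directional derivatives.

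\begin{theorem}\label{asym}
For all $\ell,n\in\N$ and $\br\in\Z^n$ we have, as $h\to0^+$, the asymptotic expansion
\[
G_\br\left(e^{-h}\right)\sim\sum_{\brho:\ \br\in\mathcal L_\brho}\ \sum_{m\ge0}\frac{h^{m-d_\brho}}{m!}\left(\partial_\br+\frac\ell2\partial_\one-\frac\ell2\partial_\one^2\right)^mI_\brho(0).
\]
\end{theorem}

\begin{proof}
Let $\vartheta(z):=\sum_{m\in\Z}q^{m^2/2}e(mz)$. As in \cite{BM}, Frobenius coordinates and the Jacobi triple product show that the coefficient of $t_1^{x_1}\cdots t_n^{x_n}$ in $F$, for $x_j\in\Z+\frac12$, is
\[
\int_{-1/2}^{1/2}\vartheta(z)\prod_{x\in\{x_1,\dots,x_n\}}\kappa(hx-2\pi iz)\,dz.
\]
Here repeated values of $x$ are taken once. The $\kappa_j$ are the cumulants of a Bernoulli variable with mean $\kappa$. So the product equals $\sum_\rho\prod_{B\in\rho}\kappa_{|B|}(hx(B)-2\pi iz)$, summed over the set partitions $\rho$ on whose blocks the $x_j$ take constant values $x(B)$. Taking the $\ell$th power of $F$, we get
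\[
G_\br\left(e^{-h}\right)=\sum_\brho\int_{[-\frac12,\frac12]^\ell}\prod_{j=1}^\ell\vartheta(z_j)\sum_{\substack{k_B\in\Z\\ \sum_Bk_B\one_B=\br}}\ \prod_{j=1}^\ell\prod_{B\in\rho_j}\kappa_{|B|}\left(h\left(k_B+\tfrac12\right)-2\pi iz_j\right)d\bz.
\]
The inner sum is empty unless $\br\in\mathcal L_\brho$.

Since $|k_B+\frac12|\ge\frac12$, the inner sum is bounded by a power of $1/h$, uniformly in $\bz$. Also $\vartheta(z)=\sqrt{2\pi/h}\sum_me^{-2\pi^2(z+m)^2/h}$. With an error $O(e^{-c/h})$ for some $c>0$, we may therefore keep only the term $m=0$ and restrict to $|z_j|\le\varepsilon$ for a small fixed $\varepsilon$. There the summand is holomorphic and exponentially decaying in a fixed tube. By Poisson summation, the inner sum equals
\[
h^{-d_\brho}I_\brho\left(h\br+\left(\tfrac{\ell h}2-2\pi i(z_1+\dots+z_\ell)\right)\one\right)+O\left(e^{-c/h}\right).
\]
The remaining integration is, up to an exponentially small error, an average over the centered Gaussian variable $2\pi(z_1+\dots+z_\ell)$, which has variance $\ell h$. Taylor's formula for $I_\brho$ now gives the claim.
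\end{proof}

\begin{proof}[Proof of Corollary \ref{lead}]
We have $d_\brho\le\sum_j|\rho_j|-\max_j|\rho_j|\le(\ell-1)n$. For $\ell\ge2$, the value $(\ell-1)n$ is attained exactly when all blocks are singletons. In that case $\mathcal L_\brho=\Z^n$ and $I_\brho(0)=C^n$, where $C$ is the $\ell$-fold convolution of $\kappa$ at $0$. The Fourier transform of $e^{\xi/2}\kappa(\xi)$ is $\pi/\cosh\pi s$, so
\[
C=\frac1{2\pi}\int_\R\left(\frac\pi{\cosh\pi s}\right)^\ell ds=\frac{\pi^{\ell-\frac32}\,\Gamma\left(\frac\ell2\right)}{2\,\Gamma\left(\frac{\ell+1}2\right)}.
\]
It remains to put $h=2\pi y$.
\end{proof}

\end{document}
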